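\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\bideg}{bideg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{height}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Optimal bounds for the canonical degree of a Cohen-Macaulay ring}
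\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen in two ways the inequality $\cdeg(\RR)\geq r(\RR)-1$, proved by Ghezzi, Goto, Hong and Vasconcelos for rings with an equimultiple canonical ideal. First, adding one mixed multiplicity to the canonical degree removes the hypothesis. The sum vanishes exactly for Gorenstein rings and, when the residue field is infinite, equals $r(\RR)-1$ exactly for almost Gorenstein rings. This settles their independence problem and their Bertini question. Second, we determine the largest bi-canonical degree compatible with a given canonical degree and a given bound on the type, in every dimension. In dimension one this is the optimal bound for the colength of the trace of the canonical module.
\end{abstract}

\maketitle

\noindent {\small {\bf Key Words and Phrases:} Canonical degree, bi-canonical degree, almost Gorenstein ring, mixed multiplicity, self-dual module.}

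\section{Introduction}

\noindent
Let $(\RR,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$ and type $r(\RR)$, with a canonical ideal $\C$. Ghezzi, Goto, Hong and Vasconcelos proved in \cite[Theorem 2.2]{GGHV} that the {\em canonical degree}
\[ \cdeg(\RR)=\sum_{\height \p=1}[\e_0(\C_\p)-\lambda((\RR/\C)_\p)]\deg(\RR/\p) \]
does not depend on $\C$. For equimultiple $\C$ they deduced that $\cdeg(\RR)\geq r(\RR)-1$, and that $\cdeg(\RR)$ vanishes only for Gorenstein rings. Both conclusions fail in general, since every normal ring has canonical degree zero. Our aim is to find the form of this inequality that holds for all $\RR$, and then its best refinement in terms of the bi-canonical degree.

\medskip

In Section 2 we identify the missing term as the mixed multiplicity $\e_1(\m|\C)$.

\medskip

\noindent {\bf Theorem \ref{main1}.} The integer $\cdeg^\sharp(\RR)=\cdeg(\RR)+\e_1(\m|\C)$ is independent of $\C$, is at least $r(\RR)-1$, and vanishes if and only if $\RR$ is Gorenstein. It equals $\cdeg(\RR)$ if and only if $\C$ is equimultiple. If the residue field is infinite, it equals $r(\RR)-1$ if and only if $\RR$ is almost Gorenstein.

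\medskip

Section 3 treats hyperplane sections. A degree $\cdeg^\sharp_\C(\RR)$ is defined in \cite[Remark 7.5]{GGHV} by cutting down to dimension one, and its independence of $\C$ is left open there. Theorem~\ref{bertini} shows that it coincides with $\cdeg^\sharp(\RR)$. The same theorem answers the Bertini question \cite[Question 6.12]{GGHV}. These two sections adapt the usual method of computing mixed multiplicities by general elements (see \cite{Trung}) to the cokernels studied by Goto, Takahashi and Taniguchi \cite{GTT}.

\medskip

The remaining sections concern the {\em bi-canonical degree} $\bideg(\RR)=\deg(\C^{**}/\C)$ of \cite{GGHHV}, where $(-)^*=\Hom(-,\RR)$. In dimension one it is the colength of the trace of $\C$ \cite[Proposition 2.3]{GGHHV}, the {\em residue} of \cite{HHS}. The Comparison Conjecture \cite[Conjecture 3.2]{GGHHV} asserted that $\cdeg(\RR)\geq\bideg(\RR)$, and the same inequality was asked for numerical semigroups in \cite{HHS2}. Herzog and Kumashiro \cite{HK} proved it for semigroups of type at most $3$, using a theorem of Gulliksen \cite{Gu}. They gave a counterexample of type $5$, with $\cdeg=8$ and $\bideg=9$, and asked about type $4$. Their example is far-flung Gorenstein in the sense of \cite{HKS}; see \cite{Su} for recent work on extremal semigroups in that class.

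We find the exact inequality that replaces the conjecture. Set
\[ w(0)=0,\qquad w(h)=\binom{h+1}{2}+1\quad (h\geq 1). \]
For integers $g\geq 1$ and $c\geq 0$, write $c=2gn+2p+\varepsilon$ with $0\leq p<g$ and $\varepsilon\in\{0,1\}$, and set
\begin{equation}\label{beta}
\beta(g,c)=n\,w(g)+w(p)+\varepsilon .
\end{equation}

\noindent {\bf Theorems \ref{main2} and \ref{optimal}.} Let $r\geq 2$. Among the rings of any fixed dimension $d\geq 1$ with $r(\RR)\leq r$ and $\cdeg(\RR)=c$, the largest value of $\bideg(\RR)$ is $\beta(r-1,c)$. Among the rings of dimension one with $r(\RR)=r$ and $\cdeg(\RR)=c\geq r-1$, the largest value is
\[ \binom{c-r+2}{2}+1 \ \text{ if } c\leq 2(r-1), \qquad\qquad \beta(r-1,c)\ \text{ if } c\geq 2(r-1). \]

In particular, a ring of type $r\geq 2$ satisfies
\[ \cdeg(\RR)\ \geq\ \frac{4(r-1)}{r^2-r+2}\,\bideg(\RR). \]
For every $r$, equality holds for some numerical semigroup ring (Example~\ref{semigroup}). So the conjecture fails by an unbounded factor, and it already fails for semigroups of type $4$. The upper bounds come from an inequality for self-dual modules over Artinian rings, proved in Section 4 and applied in Section 5. In Section 6 we show that every such module over an Artinian algebra with a coefficient field arises from a canonical ideal, and we construct the extremal rings.

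\section{Canonical degree}

\noindent
Throughout, $(\RR,\m,k)$ is a Cohen-Macaulay local ring of dimension $d\geq 1$ with a canonical ideal $\C\subseteq\m$. Then $\C$ contains a regular element and $\RR/\C$ is Cohen-Macaulay of dimension $d-1$ \cite[Proposition 3.3.18]{BH}. We write $\lambda$ for length, $\nu$ for the minimal number of generators, and $\deg$ for the multiplicity with respect to $\m$. If $\dim N\leq s$, then $\deg_s(N)$ means $\deg(N)$ when $\dim N=s$, and $0$ otherwise.

For a regular element $a\in\C$, the module $\C/(a)$ is zero or Cohen-Macaulay of dimension $d-1$, by the depth lemma. The ring is {\em almost Gorenstein} if $\deg(\C/(a))=\nu(\C/(a))$ for some such $a$ \cite[Definition 3.3]{GTT}.

Let $d\geq 2$. For $u,v\gg 0$ the function
\[ H(u,v)=\lambda(\m^u\C^v/\m^{u+1}\C^v) \]
is a polynomial of total degree $d-1$ (see \cite{Trung}). The {\em mixed multiplicity} $\e_1(\m|\C)$ is $(d-2)!$ times its coefficient of $u^{d-2}v$. For $d=1$ we put $\e_1(\m|\C)=0$.

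\begin{Lemma}\label{powers}
For all large $v$,
\begin{equation}\label{cdegv}
\cdeg(\RR)=\deg_{d-1}(\C^v/\C^{v+1})-\deg(\RR/\C),
\end{equation}
and every regular element $a\in\C$ satisfies
\[ \deg(\C/(a))=\cdeg(\RR)+\deg_{d-1}(\C^{v+1}/a\C^v). \]
\end{Lemma}

\begin{proof}
Finitely many primes $\p$ of height one contain $\C$, and for each of them $\lambda(\C_\p^v/\C_\p^{v+1})=\e_0(\C_\p)$ when $v\gg0$. The associativity formula gives \eqref{cdegv}. Since $(a)/a\C^v\simeq\RR/\C^v$, we have $\deg_{d-1}(\C^v/a\C^v)=\deg(\RR/(a))$. Hence
\[ \deg_{d-1}(\C^{v+1}/a\C^v)=\deg(\C/(a))+\deg(\RR/\C)-\deg_{d-1}(\C^v/\C^{v+1}). \qedhere \]
\end{proof}

The extension $\RR\to\RR[X]_{\m\RR[X]}$ preserves lengths, multiplicities, the type and the analytic spread. It therefore preserves $\cdeg(\RR)$, $\bideg(\RR)$ and $\e_1(\m|\C)$, and we may use it to make $k$ infinite.

\begin{Lemma}\label{mixed}
Let $k$ be infinite. For every regular element $a\in\C$ and all large $v$,
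\[ \deg_{d-1}(\C^{v+1}/a\C^v)\geq\e_1(\m|\C), \]
and equality holds for some $a$.
\end{Lemma}

\begin{proof}
For $d=1$, take $(a)$ to be a minimal reduction of $\C$. Let $d\geq 2$ and $N=\C^{v+1}/a\C^v$. The exact sequence
\[ \C^v/\m^u\C^v\stackrel{a}{\longrightarrow}\C^{v+1}/\m^u\C^{v+1}\longrightarrow N/\m^uN\longrightarrow 0 \]
gives
\[ \lambda(N/\m^uN)\geq\sum_{j<u}\bigl(H(j,v+1)-H(j,v)\bigr), \]
with equality if the first map is injective. For fixed large $v$, the right side is $\e_1(\m|\C)u^{d-1}/(d-1)!+O(u^{d-2})$. This proves the inequality.

Consider the standard bigraded $k$-algebra $G=\bigoplus_{u,v}\m^u\C^v/\m^{u+1}\C^v$. As $k$ is infinite, there is a regular element $a\in\C$ whose class $a^*\in G_{(0,1)}$ avoids all associated primes of $G$ that do not contain $G_{(0,1)}$. Then $0:_Ga^*$ is killed by a power of $G_{(0,1)}$. So it vanishes in bidegree $(j,v)$ for all $j$, once $v$ is large. For such $v$ the first map above is injective for every $u$.
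\end{proof}

\begin{Theorem}\label{main1}
Set $\cdeg^\sharp(\RR)=\cdeg(\RR)+\e_1(\m|\C)$.
\begin{enumerate}
\item $\cdeg^\sharp(\RR)$ is independent of $\C$. If $k$ is infinite, then
\[ \cdeg^\sharp(\RR)=\min\{\deg(\C/(a))\mid a\in\C \text{ regular}\}. \]
\item $\cdeg^\sharp(\RR)\geq r(\RR)-1$, and $\cdeg^\sharp(\RR)=0$ if and only if $\RR$ is Gorenstein.
\item If $k$ is infinite, then $\cdeg^\sharp(\RR)=r(\RR)-1$ if and only if $\RR$ is almost Gorenstein.
\item $\cdeg^\sharp(\RR)\geq\cdeg(\RR)$, with equality if and only if $\C$ is equimultiple.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $k$ is infinite.

(1) The formula follows from Lemmas \ref{powers} and \ref{mixed}. Its right side is the least multiplicity of the cokernel of an embedding of $\RR$ into the canonical module, so it does not depend on $\C$.

(2) For a regular element $a\in\C$, the module $X=\C/(a)$ is zero or Cohen-Macaulay. Hence
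\begin{equation}\label{chain}
\deg(X)\geq\nu(X)\geq r(\RR)-1 .
\end{equation}
If $\RR$ is Gorenstein, we can choose $a$ with $X=0$.

(3) If $\cdeg^\sharp(\RR)=r(\RR)-1$, both inequalities in \eqref{chain} are equalities for some $a$, so $\RR$ is almost Gorenstein. Conversely, suppose that $\RR$ is not Gorenstein and that $\deg(X)=\nu(X)$. It suffices to prove that $a\notin\m\C$, for then $\nu(X)=r(\RR)-1$.

Let $\xx=x_1,\ldots,x_{d-1}$ generate a reduction of the maximal ideal of $\RR/(a)$. Then $\lambda(X/\xx X)=\deg(X)=\nu(X)$, so $\m\C\subseteq(a)+\xx\C$. If $a\in\m\C$, then $\m\C\RR'=a\RR'$ in the ring $\RR'=\RR/(\xx)$. Since $a$ is regular on $\RR'$, the ideal $\m\RR'$ is invertible. Thus $\RR'$ is a discrete valuation ring and $\RR$ is regular, a contradiction.

(4) Lemma~\ref{mixed} shows that $\e_1(\m|\C)\geq0$, and that $\e_1(\m|\C)=0$ if $\C$ has a principal reduction. Conversely, let $\e_1(\m|\C)=0$. By the same lemma, there is a regular element $a\in\C$ such that $a\RR_\p$ is a reduction of $\C_\p$ for all primes $\p$ of height one. Since $\RR$ is formally equidimensional, every associated prime of the integral closure $\overline{(a)}$ has height one \cite[Theorem 5.4.1]{SH}. Therefore $\C\subseteq\overline{(a)}$.
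\end{proof}

Assertion (3) removes the additional hypotheses from \cite[Proposition 3.2 and Theorem 3.5]{GGHV}. The condition on $k$ is needed: the ring $\mathbb{F}_2[[x,y,z]]/(xy,xz,yz)$ has type $2$ and canonical degree $1$, but it is not almost Gorenstein \cite[Remark 3.5]{GTT}.

\begin{Example}{\rm
Let $\RR$ be the $n$-th Veronese subring of $k[[x,y]]$, with $n\geq 3$. It is normal, so $\cdeg(\RR)=0$. Its canonical module is generated by the forms of degree $n-2$, so $H(u,v)=nu+(n-2)v+1$. Thus $\cdeg^\sharp(\RR)=n-2=r(\RR)-1$.
}\end{Example}

\section{Change of rings}

\noindent
In this section $d\geq 2$ and $k$ is infinite. A statement holds for {\em general} $x\in\m$ if it holds whenever the class of $x$ lies in some nonempty Zariski open subset of $\m/\m^2$. For the properties of superficial elements we refer to \cite[Sections 8.5 and 11.1]{SH}.

Following \cite[Remark 7.5]{GGHV}, let $\cdeg^\sharp_\C(\RR)$ be the minimum of $\cdeg(\RR/(\xx))$ over the systems of parameters $\xx\subset\m\setminus\m^2$ of $\RR/\C$. As is implicit there, $\xx$ is also required to be $\RR$-regular. Then $\RR/(\xx)$ is Cohen-Macaulay of dimension one, with canonical ideal $(\C,\xx)/(\xx)\simeq\C/\xx\C$.

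\begin{Lemma}\label{cut}
Let $\xx\subset\m$ be a regular sequence of length $j<d$ such that $\RR'=\RR/(\xx)$ has a canonical ideal. Then $\cdeg^\sharp(\RR')\geq\cdeg^\sharp(\RR)$.
\end{Lemma}

\begin{proof}
The canonical module of $\RR'$ is $\C/\xx\C$. Choose an embedding $\RR'\to\C/\xx\C$ whose cokernel $Y$ has multiplicity $\cdeg^\sharp(\RR')$. Lift the image of $1$ to $b\in\C$ and put $X=\C/(b)$. Then $X/\xx X=Y$ has dimension at most $d-j-1$, so $\dim X\leq d-1$. Hence $b$ lies in no minimal prime of $\RR$, that is, $b$ is regular.

If $Y=0$, then $X=0$ and we are done. Otherwise, let $\yy$ be a system of parameters for $Y$ with $\lambda(Y/\yy Y)=\deg(Y)$. Then $\xx,\yy$ is a system of parameters for $X$, and
\[ \deg(Y)=\lambda(X/(\xx,\yy)X)\geq\deg(X)\geq\cdeg^\sharp(\RR). \qedhere \]
\end{proof}

\begin{Theorem}\label{bertini}
We have the following.
\begin{enumerate}
\item For general $x\in\m$, $\cdeg^\sharp(\RR/(x))=\cdeg^\sharp(\RR)$.
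\item $\cdeg^\sharp_\C(\RR)=\cdeg^\sharp(\RR)$. In particular, $\cdeg^\sharp_\C(\RR)$ is independent of $\C$.
\item If $d\geq 3$, then $\cdeg(\RR/(x))=\cdeg(\RR)$ for general $x\in\m$.
\item If $d=2$, there is a regular element $x\in\m$ with $\cdeg(\RR/(x))=\cdeg(\RR)$ if and only if $\C$ is equimultiple.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Choose a regular element $a\in\C$ such that $X=\C/(a)$ has multiplicity $\cdeg^\sharp(\RR)$. A general $x$ is superficial for $\RR$, $\RR/\C$, $\RR/(a)$ and $X$, and hence regular on each of them. So $\C'=\C\RR'\simeq\C/x\C$ is a canonical ideal of $\RR'=\RR/(x)$, the element $a$ is regular on $\RR'$, and
\[ \cdeg^\sharp(\RR')\leq\deg(\C'/a\RR')=\deg(X/xX)=\deg(X). \]
Lemma~\ref{cut} gives the opposite inequality.

(2) In dimension one, $\cdeg=\cdeg^\sharp$. So Lemma~\ref{cut} gives $\cdeg^\sharp_\C(\RR)\geq\cdeg^\sharp(\RR)$, and $d-1$ applications of (1) give equality.

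(3) Put $N_v=\C^v/\C^{v+1}$. Then $\bigoplus_v\gr_\m(N_v)$ is a finitely generated bigraded module over the algebra $G$ in the proof of Lemma~\ref{mixed}. Take $x$ as in (1), such that its class in $G_{(1,0)}=\m/\m^2$ also avoids the associated primes of this module that do not contain $G_{(1,0)}$. Then $x$ is superficial for all the $N_v$ at once. Thus $0:_{N_v}x$ has finite length and, as $d-1\geq 2$,
\[ \deg_{d-2}(N_v/xN_v)=\deg_{d-1}(N_v). \]
Filtering $\RR/\C^v$ by $N_0,\ldots,N_{v-1}$, we see that $((x)\cap\C^v)/x\C^v\simeq(\C^v:_\RR x)/\C^v$ has finite length. So the surjection $N_v/xN_v\to(\C')^v/(\C')^{v+1}$ has a kernel of finite length. Since $d-2\geq1$, we obtain
\[ \deg_{d-2}((\C')^v/(\C')^{v+1})=\deg_{d-1}(N_v)\quad\text{for all } v\geq 0. \]
Now apply \eqref{cdegv} to $\RR$ and to $\RR'$.

(4) By Lemma~\ref{cut} and (1), the least value of $\cdeg(\RR/(x))$ is $\cdeg^\sharp(\RR)$. Apply Theorem~\ref{main1}(4).
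\end{proof}

\section{Self-dual modules}

\noindent
Let $(A,\n)$ be an Artinian local ring and $E$ the injective hull of its residue field. By Matlis duality, submodules $N,N'$ of $E$ satisfy
\begin{equation}\label{matlis}
\lambda(N)=\lambda(A/\ann N),\qquad\lambda(N\cap N')=\lambda(A/(\ann N+\ann N')).
\end{equation}

\begin{Definition}{\rm
In this paper, a {\em self-dual module} is a finitely generated $A$-module $M$ with a symmetric $A$-bilinear map $M\times M\to E$, written $(y,z)\mapsto yz$, such that $yM=0$ implies $y=0$.
}\end{Definition}

We bound $\lambda(A)$ when $M$ is faithful. Over a field this is a question about commuting self-adjoint matrices, of the kind treated by Schur \cite{Schur} and Malcev \cite{Malcev}. Here we must keep track of $\nu(M)$, and $A$ need not contain a field. We first interpret the function \eqref{beta}.

\begin{Lemma}\label{packing}
$\beta(g,c)$ is the maximum of $s+\sum_iw(h_i)$ over all integers $s\geq 0$ and all finite families of integers $1\leq h_i\leq g$ with $s+2\sum_ih_i\leq c$. Consequently, $\beta$ is nondecreasing in each variable, and
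\[ \beta(g,c)+\beta(g,c')\leq\beta(g,c+c'),\qquad\beta(g,c)\leq\frac{w(g)}{2g}\,c . \]
\end{Lemma}

\begin{proof}
We may increase $s$ until $s+2\sum h_i=c$. Since $w(1)=2$, two units of $s$ can be traded for a term $h_i=1$. So we may assume that $s=\varepsilon$ and $\sum h_i=gn+p$.

The successive differences of $w$ are $2,2,3,4,\ldots$, so $w$ is convex. If two of the $h_i$ lie strictly between $0$ and $g$, moving a unit from the smaller to the larger does not decrease the sum. Repeating this step leaves $n$ terms equal to $g$ and one equal to $p$. This proves the first assertion, and with it monotonicity and superadditivity. The last inequality holds because $1\leq w(h)/(2h)\leq w(g)/(2g)$ for $1\leq h\leq g$, again by convexity.
\end{proof}

\begin{Theorem}\label{artinian}
Let $M$ be a faithful self-dual $A$-module with $\nu(M)=g$ and $\lambda(M)=c$. Then
\[ \lambda(A)\leq\beta(g,c)\qquad\text{and}\qquad\lambda(A)\leq\binom{c-g+1}{2}+1 . \]
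\end{Theorem}

\begin{proof}
{\em Generic elements.} Let $e_1,\ldots,e_g$ generate $M$. Let $U=(u_{ij})$ be a matrix of indeterminates with $0\leq i\leq g$ and $1\leq j\leq g$. Replace $A$ by $A[U]_{\n A[U]}$, and extend $M$, $E$ and the pairing. This is a flat local extension whose closed fiber is a field, so it preserves the hypotheses and all the numbers involved. Set
\[ x_i=\sum_{j=1}^gu_{ij}e_j\qquad(0\leq i\leq g). \]
The maximal minors of $U$ are units, so any $g$ of these $g+1$ elements generate $M$.

For $P\in\mathrm{GL}_{g+1}(\mathbb{Z})$, the substitution $U\mapsto PU$ is an automorphism of $A$. It induces semilinear automorphisms of $M$ and $E$, which respect the pairing and preserve lengths of submodules. So the length of a submodule defined in terms of $x_0,\ldots,x_g$ does not change when these elements are permuted, or when one is subtracted from another. We refer to this as {\em symmetry}.

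For $0\leq j\leq g$ put $M_j=Ax_1+\cdots+Ax_j$ and $N_j=x_0M_j\subseteq E$. Set
\[ q_j=\lambda(N_j/N_{j-1})\quad(1\leq j\leq g),\qquad l=\lambda(Ax_0), \]
and put $q_2=0$ if $g=1$. We establish five relations.

\smallskip

(a) $q_1\geq q_2\geq\cdots\geq q_g$. Indeed, $N_{j+1}/N_j$ is a quotient of $(N_{j-1}+Ax_0x_{j+1})/N_{j-1}$, which has length $q_j$ by symmetry.

\smallskip

(b) $l=\sum_jq_j$. Indeed, $N_g=x_0M$ has the same annihilator as $x_0$, because the pairing is nondegenerate. So $\lambda(N_g)=l$ by \eqref{matlis}.

\smallskip

(c) $\lambda(A)\leq\sum_jjq_j$. The submodule $MM$ of $E$ generated by all products has annihilator $\ann M=0$, so its length is $\lambda(A)$. Each $x_i$ is a combination of the other $g$ elements. Hence $MM$ is generated by the products $x_ix_j$ with $0\leq i<j\leq g$. Adjoin these one at a time, in order of increasing $j$. When $x_ix_j$ is adjoined, the $j-1$ products $x_ix_{j'}$ with $j'<j$ and $j'\neq i$ are already present. By symmetry, the length increases by at most $q_j$. For each $j$ there are $j$ values of $i$.

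\smallskip

(d) $c\geq l+\sum_{j\geq2}\max\{q_j,1\}$. By symmetry, $\lambda(M_1)=l$. For $j\geq2$, the module $M_j/M_{j-1}$ maps onto $N_j/N_{j-1}$, and it is nonzero because $\nu(M)=g$.

\smallskip

(e) $q_1\geq 2q_2$. We may assume that $g\geq2$. Put $z_1=x_0x_1$ and $z_2=x_0x_2$. By symmetry, $Az_1$, $Az_2$ and $A(z_1-z_2)$ all have length $q_1$. Also $N_2=Az_1+Az_2$ has length $q_1+q_2$. Therefore
\[ \lambda(Az_1\cap Az_2)=q_1-q_2,\qquad\lambda(N_2/A(z_1-z_2))=q_2 . \]
The module $N_2/A(z_1-z_2)$ is generated by the common image of $z_1$ and $z_2$. So it is a quotient of $A/(\ann z_1+\ann z_2)$, which has length $q_1-q_2$ by \eqref{matlis}. Thus $q_2\leq q_1-q_2$.

\smallskip

{\em Counting.} Put $s=q_1-2q_2$, which is nonnegative by (e). For $1\leq i\leq q_2$ let $h_i=\max\{j\mid q_j\geq i\}$, so that $2\leq h_i\leq g$. By (a), for $j\geq2$ the number of indices $i$ with $h_i\geq j$ is $q_j$. Together with (b), this gives
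\[ \sum_jjq_j=s+\sum_iw(h_i),\qquad l=s+\sum_i(h_i+1),\qquad\sum_{j\geq2}q_j=\sum_i(h_i-1). \]
By (c) and (d), $\lambda(A)\leq s+\sum w(h_i)$ and $s+2\sum h_i\leq c$. Lemma~\ref{packing} yields the first bound.

For the second, put $f(m)=\binom{m}{2}+1$. Then $f(1)=1$ and $f(h+1)=w(h)$ for $h\geq 1$. Moreover $f(m)+f(m')\leq f(m+m')$ for $m,m'\geq1$. Hence $\lambda(A)\leq s+\sum f(h_i+1)\leq f(l)$. Finally, $l\leq c-g+1$ by (d).
\end{proof}

Step (e) follows an idea of Iarrobino \cite{Ia}, who bounded from below the general Gorenstein quotient of a level algebra of type two by comparing members of a pencil. See \cite{Za} for its extension to higher type.

\section{Comparison of canonical degrees}

\noindent
The ring $A$ in the next lemma is the one used by Herzog and Kumashiro \cite[Theorem 2.4]{HK}, and the self-duality of $K/\RR$ is known (see \cite[Section 2]{AKS}). We will need that the duality is symmetric. Colons are taken in the total ring of fractions $Q$.

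\begin{Lemma}\label{dictionary}
Suppose that $d=1$, that $\RR$ is not Gorenstein, and that $\C$ has a principal reduction $(a)$. Put $K=a^{-1}\C$, $A=\RR/(\RR:K)$ and $M=K/\RR$. Then $M$ is a faithful self-dual $A$-module, and
\[ \nu(M)=r(\RR)-1,\qquad\lambda(M)=\cdeg(\RR),\qquad\bideg(\RR)\leq\lambda(K^2/K)=\lambda(A). \]
The inequality is an equality if and only if $K^3=K^2$.
\end{Lemma}

\begin{proof}
We have $\lambda(M)=\lambda(\RR/(a))-\lambda(\RR/\C)=\cdeg(\RR)$. Since $(a)$ is a reduction of $\C$, Nakayama's lemma gives $a\notin\m\C$, so $\nu(M)=r(\RR)-1$. The annihilator of $M$ is $\fa=\RR:K$.

The module $Q/K\simeq\mathrm{H}^1_\m(K)$ is the injective hull of $k$ over $\RR$. So $E=(K:\fa)/K$ is the injective hull of $k$ over $A$. Multiplication in $Q$ induces a symmetric pairing $M\times M\to E$, which is nondegenerate because $K:K=\RR$. Its values generate $K^2/K$, which is therefore a faithful submodule of $E$. By \eqref{matlis}, $K^2=K:\fa$ and $\lambda(K^2/K)=\lambda(A)$. Finally,
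\[ K^{**}=\RR:\fa=(K:K):\fa=(K:\fa):K=K^2:K\subseteq K^2, \]
with equality at the last step if and only if $K^3=K^2$.
\end{proof}

\begin{Theorem}\label{main2}
Let $r=r(\RR)\geq2$ and $c=\cdeg(\RR)$. Then
\[ \bideg(\RR)\leq\beta(r-1,c). \]
If $d=1$, then also
\[ \bideg(\RR)\leq\binom{c-r+2}{2}+1 . \]
\end{Theorem}

\begin{proof}
For $d=1$, make $k$ infinite and apply Lemma~\ref{dictionary} and Theorem~\ref{artinian}. In general, the associativity formula gives
\[ \bideg(\RR)=\sum_{\height\p=1}\bideg(\RR_\p)\deg(\RR/\p). \]
Only the primes at which $\RR$ is not Gorenstein contribute, and $r(\RR_\p)\leq r$. By the case $d=1$ and Lemma~\ref{packing},
\[ \bideg(\RR)\leq\sum_{\height\p=1}\beta(r-1,\cdeg(\RR_\p))\deg(\RR/\p)\leq\beta(r-1,c). \qedhere \]
\end{proof}

In dimension one, the proof gives both bounds for the possibly larger number $\lambda(\C^2/a\C)$. This number was computed for type $2$ in \cite[Proposition 4.5]{GGHV}.

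\begin{Corollary}\label{simple}
With the same notation, we have the following.
\begin{enumerate}
\item $\displaystyle\bideg(\RR)\leq\frac{r^2-r+2}{4(r-1)}\,\cdeg(\RR)$.
\item If $c=2p+\varepsilon$ with $\varepsilon\in\{0,1\}$, then $\bideg(\RR)\leq w(p)+\varepsilon$, whatever the type.
\item The inequality $\bideg(\RR)\leq\cdeg(\RR)$ holds if $r\leq3$ or $c\leq5$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Assertion (1) is the last inequality of Lemma~\ref{packing}. For (2), note that $\beta$ is nondecreasing in $g$ and that $\beta(g,c)=w(p)+\varepsilon$ for $g>p$. Assertion (3) follows from (1) and (2).
\end{proof}

\section{Extremal values}

\noindent
We now prove that Theorem~\ref{main2} cannot be improved for any value of the invariants. Let $k$ be any field. We begin by reversing Lemma~\ref{dictionary}.

\begin{Proposition}\label{realize}
Let $(A,\n)$ be an Artinian local $k$-algebra with residue field $k$, and let $M$ be a faithful self-dual $A$-module. There is a $1$-dimensional Cohen-Macaulay local ring $\RR$ with a canonical ideal such that
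\[ r(\RR)=\nu(M)+1,\qquad\cdeg(\RR)=\lambda(M),\qquad\bideg(\RR)=\lambda(A). \]
\end{Proposition}

\begin{proof}
The pairing makes $B=A\oplus M\oplus E$ a commutative graded $A$-algebra, with $ME=EE=0$. Put
\[ S=B[[t]],\qquad\RR=A\oplus tS,\qquad K=A\oplus M\oplus tS . \]
The ring $\RR$ is finite and free over $k[[t]]$, and it is local with maximal ideal $\m=\n\oplus tS$. So it is Cohen-Macaulay of dimension one, with $Q=B((t))$, and $K$ is a fractional ideal.

Every $S$-submodule of $K$ lies in $tS$. To see this, let $\alpha+y$, with $\alpha\in A$ and $y\in M$, be the constant term of one of its elements. Multiplying by $E$ gives $\alpha E=0$, so $\alpha=0$. Multiplying by $M$ then gives $yM=0$, so $y=0$.

Now let $q\in K:\m$. Then $qtS$ is an $S$-submodule of $K$, and hence $q\in S$. An element of $S$ lies in $K:\m$ if and only if the $E$-component of its constant term is killed by $\n$. Therefore
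\[ \Ext^1_\RR(k,K)\simeq(K:\m)/K\simeq 0:_E\n\simeq k . \]
A faithful maximal Cohen-Macaulay module of type one is a canonical module \cite[Proposition 3.3.13]{BH}. Thus $\C=tK$ is a canonical ideal of $\RR$.

Since $MM=E$, we have $K^2=S=K^3$. So $(t)$ is a reduction of $\C$. Moreover $K/\RR=M$ and $\RR/(\RR:K)=A$, and Lemma~\ref{dictionary} finishes the proof.
\end{proof}

\begin{Proposition}\label{modules}
For all $c\geq g\geq1$ there is a pair $(A,M)$ as in Proposition~{\rm\ref{realize}} with $\nu(M)=g$, $\lambda(M)=c$ and
\[ \lambda(A)=\beta(g,c)\ \text{ if }c\geq2g,\qquad\lambda(A)=\binom{c-g+1}{2}+1\ \text{ if }c\leq2g. \]
\end{Proposition}

\begin{proof}
Suppose that $M$ is a finite-dimensional $k$-vector space with a nondegenerate symmetric form $\langle\ ,\ \rangle$, and that $A$ is a commutative local algebra of self-adjoint operators on $M$. Then $M$ is faithful and self-dual, by the pairing $(yy')(\alpha)=\langle\alpha y,y'\rangle$ with values in $E=\Hom_k(A,k)$. We construct the examples in this form.

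\smallskip

{\em Case 1: $c=2gn+2p$, with $n\geq1$ and $0\leq p<g$.} Let $n_i=n+1$ for $i\leq p$, and $n_i=n$ for $p<i\leq g$. Put
\[ \Lambda=k[z]/(z^{n_1}),\qquad V=\bigoplus_{i=1}^g\Lambda v_i,\qquad\Lambda v_i\simeq k[z]/(z^{n_i}). \]
Let $V^\vee=\Hom_k(V,k)$, and give $M=V\oplus V^\vee$ the form
\[ \langle v+\varphi,v'+\varphi'\rangle=\varphi(v')+\varphi'(v). \]
Let $\Sigma$ be the space of $\Lambda$-linear maps $\sigma:V\to V^\vee$ with $\sigma(v)(v')=\sigma(v')(v)$, extended by zero on $V^\vee$. Then $\Sigma^2=0$, and $A=\Lambda\oplus\Sigma$ is a commutative local algebra of self-adjoint operators on $M$.

The space $\Sigma$ is the $k$-dual of $\mathrm{Sym}^2_\Lambda(V)\simeq\bigoplus_{i\leq j}k[z]/(z^{n_j})$. Hence
\[ \lambda(A)=n_1+\sum_jjn_j=n\,w(g)+w(p),\qquad\lambda(M)=2\sum_jn_j=c . \]
For $\varphi\in(\Lambda v_i)^\vee$, consider the form $(\mu v_i,\mu'v_i)\mapsto\varphi(\mu\mu'v_i)$, extended by zero on the other summands. It defines an element of $\Sigma$ that sends $v_i$ to $\varphi$. So $\Sigma V=V^\vee$ and $M/\n M=V/zV$, whence $\nu(M)=g$.

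\smallskip

{\em Case 2: $c=2gn+2p+1$, with $n\geq1$.} Start from the pair in Case 1. Choose $\varphi\in V^\vee$ with $\varphi(v_1)=1$ and $\varphi(zV)=0$, so that $\n\varphi=0$. Form the orthogonal sum $M\oplus ky$, where $\langle y,y\rangle=1$ and $\n y=0$. Define a self-adjoint operator $\tau$ on it by
\[ \tau(m+\gamma y)=\langle\varphi,m\rangle y+\gamma\varphi\qquad(m\in M,\ \gamma\in k). \]
Then $\n\tau=\tau\n=0$, and $\tau^2(m+\gamma y)=\langle\varphi,m\rangle\varphi$ shows that $\tau^2\in\Sigma$. So $A\oplus k\tau$ is a commutative local algebra. Both lengths have increased by one. Since $y=\tau v_1$ and $\varphi\in\n M$, the number of generators is still $g$.

\smallskip

{\em Case 3: $g\leq c<2g$.} Put $g_0=c-g$. Take the pair from Case 1 with $g_0$ generators and length $2g_0$; if $g_0=0$, take $A=k$ and the zero module. Then $\lambda(A)=\binom{g_0+1}{2}+1$. Add $2g-c$ copies of $k$ as orthogonal summands. The resulting module has $g$ generators and length $c$.

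\smallskip

For $c=2g$ the two asserted values of $\lambda(A)$ agree, so all cases are covered.
\end{proof}

\begin{Theorem}\label{optimal}
Let $r\geq2$.
\begin{enumerate}
\item Let $c\geq r-1$. The maximum of $\bideg(\RR)$ over the rings of dimension one with $r(\RR)=r$ and $\cdeg(\RR)=c$ is $\binom{c-r+2}{2}+1$ if $c\leq2(r-1)$, and is $\beta(r-1,c)$ if $c\geq2(r-1)$.
\item Let $c\geq0$ and $d\geq1$. The maximum of $\bideg(\RR)$ over the rings of dimension $d$ with $r(\RR)\leq r$ and $\cdeg(\RR)=c$ is $\beta(r-1,c)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{main2} and the monotonicity of $\beta$. In (1) they are attained by Propositions \ref{realize} and \ref{modules}.

For (2), first let $d=1$. If $c\geq2(r-1)$, use (1). If $2\leq c<2(r-1)$, use (1) for the type $\lfloor c/2\rfloor+1$; this suffices because $\beta(r-1,c)=\beta(\lfloor c/2\rfloor,c)$. If $c=1$, use (1) for type $2$. If $c=0$, take a regular ring. For $d>1$, adjoin $d-1$ power series variables. This changes neither the type nor $\deg(\C^{**}/\C)$, and by \eqref{cdegv} it does not change the canonical degree.
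\end{proof}

\begin{Corollary}
There is a ring of dimension one, type $r$ and canonical degree $c\geq r-1$ that violates the Comparison Conjecture if and only if $r\geq4$ and $\binom{c-r+2}{2}\geq c$.
\end{Corollary}

\begin{proof}
By Theorems \ref{main2} and \ref{optimal}, such a ring exists exactly when both bounds of Theorem~\ref{main2} exceed $c$. The first does so if and only if $r\geq4$ and $c\geq6$. The second does so if and only if $\binom{c-r+2}{2}\geq c$, and for $r\geq4$ this forces $c\geq6$.
\end{proof}

\subsubsection*{Monomial rings}
The rings of Proposition~\ref{realize} are not reduced, and we do not know whether domains attain the maximum for every pair $(r,c)$. They do for $c=2(r-1)$, where Corollary~\ref{simple}(1) and (2) are equalities.

\begin{Example}\label{semigroup}{\rm
Let $g\geq1$. Choose an odd integer $F$ and a set $D$ of $g$ integers in the interval $(F/6,F/4)$ such that the sums $\delta+\delta'$, with $\delta\leq\delta'$ in $D$, are distinct. A translate of $\{1,2,4,\ldots,2^{g-1}\}$ will do when $F$ is large. Put
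\[ H=\{0\}\cup\{h\in\mathbb{Z}\mid h>F/2,\ h\neq F,\ F-h\notin D\}. \]
This is a numerical semigroup with Frobenius number $F$. Let $\RR=k[[H]]$. By \cite[Example 2.1.9]{GW}, a canonical module $\RR\subseteq K\subseteq k[[t]]$ is spanned by the monomials with exponents in
\[ \Omega=\{y\mid F-y\notin H\}=\{0\}\cup D\cup\{y\mid y>F/2,\ y\neq F\}. \]
As $K$ is integral over $\RR$, Lemma~\ref{dictionary} applies to it.

We have $\Omega\setminus H=D\cup(F-D)$, so $\cdeg(\RR)=2g$. For $\delta\in D$ we have $F-2\delta\in H$, and so $F-\delta\in\delta+H$. The elements of $\{0\}\cup D$ are smaller than every nonzero element of $H$. Hence they give a minimal generating set of $K$, and $r(\RR)=g+1$. Finally,
\[ \Omega+\Omega=\{0\}\cup D\cup(D+D)\cup\{y\mid y>F/2\}, \]
where $D+D\subset(F/3,F/2)$. This set is closed under addition, and it differs from $\Omega$ by $(D+D)\cup\{F\}$. Thus $K^3=K^2$, and
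\[ r(\RR)=g+1,\qquad\cdeg(\RR)=2g,\qquad\bideg(\RR)=\binom{g+1}{2}+1 . \]

For instance, $F=41$ and $D=\{7,8,10\}$ give
\[ H=\{0\}\cup\{21,\ldots,30\}\cup\{32\}\cup\{35,\ldots,40\}\cup\{42,43,\ldots\}. \]
This semigroup has type $4$, with $24$ gaps and $18$ elements below $F$. Its residue is $7>24-18$. So the case of type $4$, raised in \cite[Question 2.6]{HK}, has a negative answer. By Corollary~\ref{simple}(3), no ring of smaller type or smaller canonical degree violates the conjecture.
}\end{Example}

\end{document}
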